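# Real Structures Can Be Exotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to blow-ups and homeomorphism, the real structures with real points on all simply connected complex surfaces with $p_g>0$: the only invariants are $p_g$ and the number of real components. We also construct simply connected minimal surfaces of general type carrying arbitrarily many real structures that are homeomorphic but pairwise not diffeomorphic.

## 1. Introduction

Real surfaces in a given complex deformation class can be compared in three ways: up to real deformation, up to equivariant diffeomorphism, and up to equivariant homeomorphism. A. Degtyarev and V. Kharlamov [DK1] proved that the three relations coincide for rational surfaces, and they found a complete set of homological invariants. They noted that in all classes then understood the topological type of a real structure determines its smooth type. They also warned that the two categories should be kept apart in general.

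V. Kharlamov and Vik. Kulikov [KK] later separated the first two relations by means of Campedelli surfaces. Here we separate the last two, and we describe the topological relation, up to blow-ups, for all simply connected surfaces with $p_g>0$.

The answer differs sharply from the rational case. The lattices and cyclic orders found in [DK1] have no analogue: a few blow-ups leave only the Betti numbers, the signature, and the real part as an abstract surface. The smooth type, on the other hand, remembers the real part of the minimal model. This gives exotic real structures already on blown-up $K3$-surfaces. A second construction gives minimal examples, including surfaces in $\mathbb P^3$ of every even degree $\ge8$.

The closest earlier result is that of S. Finashin, M. Kreck, and O. Viro [FKV], who found homeomorphic involutions on Dolgachev surfaces. In their examples the underlying $4$-manifolds are not diffeomorphic. Exotic involutions of a fixed smooth manifold were constructed by D. Baraglia [Ba] and by W. Jo and S. Tagliente [JT] by knotting the fixed surface locally, which is not an algebraic operation. We know of no earlier exotic pair of real structures within one complex deformation class.

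The general method, a stable classification of the exterior of a surface followed by cancellation, is due to Kreck and I. Hambleton [Kr], [HK]; see also [FKV], [Su], [COP]. Our contribution is to apply it to fixed surfaces with any number of components and to verify its hypotheses for large classes of algebraic surfaces.

*Remark.* We do not treat surfaces with $p_g=0$ or with $\pi_1\neq1$, and we do not claim that the smooth invariants used below are complete.

## 2. Main Results

### 2.1. Basic definitions

A *real surface* is a nonsingular compact connected complex surface $X$ with an anti-holomorphic involution $c$, its *real structure*. The *real part* $X_{\mathbb R}=\operatorname{Fix}c$ is **always assumed nonempty**. A *blow-up* has as its center a finite $c$-invariant set of distinct points. Homology has integer coefficients unless stated otherwise.

Two real structures are *homeomorphic* (*diffeomorphic*) if they are conjugate by an orientation preserving homeomorphism (diffeomorphism). All surfaces in Theorem 2.3 have negative signature, so for them the condition on orientations is automatic. A family of real structures is *exotic* if its members are homeomorphic to each other and no two of them are diffeomorphic.

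### 2.2. Main theorem

*Two simply connected real surfaces $Y'$, $Y''$ with $p_g>0$ have blow-ups with homeomorphic real structures if and only if*
$$p_g(Y')=p_g(Y'')\quad\text{and}\quad b_0(Y'_{\mathbb R})=b_0(Y''_{\mathbb R}).$$

*More precisely, let $X'$, $X''$ be obtained from $Y'$, $Y''$ by blowing up at least one point of each real component and at least nine pairs of conjugate points. The real structures of $X'$ and $X''$ are homeomorphic if and only if these surfaces have equal $p_g$, equal $b_2$, and homeomorphic real parts.*

*Remark.* The condition $p_g>0$ cannot be dropped. There are a rational conic bundle and a Del Pezzo surface, each with four spheres as its real part, whose real structures remain topologically distinct after any blow-ups. They are distinguished by the lattices $D_8$ and $E_7$, see [DK1].

### 2.3. Exotic structures

1. *For every $N$ there is a simply connected surface with ample canonical class which carries an exotic family of $N$ commuting real structures.*
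2. *For every $m\ge1$ and every even $d\ge m^2+3m+4$ there are $2^m$ nonsingular real surfaces of degree $d$ in $\mathbb P^3$ whose real structures form an exotic family.*
3. *The deformation class of $K3$-surfaces blown up at $39$ points contains an exotic family of eleven real structures.*

### 2.4. Plan of the proof

Both theorems rest on a criterion which involves no blow-ups.

**2.4.1. Definition.** A real surface $X$ is *topologically stable* if $U=X\smallsetminus X_{\mathbb R}$ is simply connected and there are classes $x,y\in H_2(U)$ with
$$x^2=x\cdot c_*x=0,\qquad x\cdot y=1,\qquad c_*x\cdot y=0,\qquad y^2\equiv0\bmod2 .$$
Such a surface is itself simply connected. It is called *even* if $X$ is Spin, and *odd* if $U$ is not Spin.

**2.4.2. Theorem.** *Let $X'$, $X''$ be topologically stable real surfaces, both even or both odd. If they have equal Euler characteristics, equal signatures, and homeomorphic real parts, then their real structures are homeomorphic.*

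This is proved in Section 3. Section 4 gives two ways of making a surface topologically stable, and Section 5 supplies the smooth invariants. Theorems 2.2 and 2.3 are deduced in Section 6.

### 2.5. Known results

Write $W_r=W\mathbin\#r(S^2\times S^2)$ for the interior connected sum. In 2.5.1–2.5.3 all $4$-manifolds are compact, connected, and oriented.

**2.5.1** ([Kr, Theorem 2]). *Let $B\to BSO$ be a fibration, let $W'$, $W''$ be smooth with $\chi(W')=\chi(W'')$, and let $\varphi\colon\partial W'\to\partial W''$ be an orientation preserving diffeomorphism. Assume that the stable normal bundle of $M=W'\cup_\varphi(-W'')$ has a lift $M\to B$ which is $2$-connected on each half and represents $0$ in the bordism group $\Omega_4(B)$. Then $\varphi$ extends to a diffeomorphism $W'_r\to W''_r$ for some $r$.*

**2.5.2** (Freedman; see the hyperbolic embedding theorem in [PRT]). *Let $\pi_1(W)$ be finite, and let $\lambda$ be the $\mathbb Z[\pi_1]$-valued intersection form on $\pi_2(W)$. If $\lambda(a,a)=\lambda(b,b)=0$ and $\lambda(a,b)=1$ for some $a$, $b$, then $W$ is homeomorphic to $V_1$ for some topological manifold $V$.*

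**2.5.3** ([HK, Theorem B and its relative form, Corollary 3.6]). *Let $V$, $W$ be topological manifolds with finite fundamental group. If a homeomorphism $\partial V\to\partial W$ extends to a homeomorphism $V_{r+1}\to W_r$, then it extends to a homeomorphism $V_1\to W$.*

**2.5.4** ([FM], [Br]). *Consider blow-ups of minimal simply connected surfaces of nonnegative Kodaira dimension. An orientation preserving diffeomorphism between two of them takes exceptional classes to exceptional classes, up to sign. It also preserves, up to sign, the pull-back of the canonical class of the minimal model.*

## 3. Topologically Stable Surfaces

In this section we prove Theorem 2.4.2.

Let $X$ be topologically stable and let $T$ be a closed invariant tubular neighborhood of $X_{\mathbb R}$. Put $\widetilde W=X\smallsetminus\operatorname{Int}T$ and $W=\widetilde W/c$. Then $\pi_1(W)=\mathbb Z_2$, the universal covering of $W$ is $\widetilde W$, and $2\chi(W)=\chi(X)-\chi(X_{\mathbb R})$. Objects attached to $X'$ and $X''$ are marked with primes. In particular, $\chi(W')=\chi(W'')$.

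### 3.1. Identifying the boundaries

**3.1.1. Lemma.** *There is an orientation preserving equivariant diffeomorphism $\Phi\colon T'\to T''$. In the even case it can be chosen so that $\widetilde M=\widetilde W'\cup_\Phi(-\widetilde W'')$ has a Spin-structure to which the involution $c'\cup c''$ lifts with square $-1$.*

*Proof.* Multiplication by $i$ identifies the tangent and normal bundles of the real part. Hence the differential of any diffeomorphism $X'_{\mathbb R}\to X''_{\mathbb R}$ gives a map $\Phi$ as required.

Now consider the even case. The surface $X$ has a unique Spin-structure; fix a lift $\hat c$ of $c$ to it. At a real point, $c$ is the rotation through $\pi$ of the normal plane. Therefore $\hat c$ acts there as the element $n_1n_2\in\operatorname{Spin}(4)$, where $(n_1,n_2)$ is an orthonormal normal frame. It follows that $\hat c^2=-1$. Since $n_2n_1=-n_1n_2$, the lift $\hat c$ also orients the normal bundle, and hence $X_{\mathbb R}$ itself.

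Choose a diffeomorphism $X'_{\mathbb R}\to X''_{\mathbb R}$ preserving these orientations. The normal Euler number of a component $F$ is $-\chi(F)$, so this diffeomorphism is covered by an isomorphism $\Phi$ of oriented disk bundles.

The Spin-structure of $T'$ and the pull-back of that of $T''$ differ by a class in $H^1(X'_{\mathbb R};\mathbb Z_2)$. Composing $\Phi$ with a fiberwise rotation $g\colon X'_{\mathbb R}\to SO(2)$ changes this class by the reduction of $[g]\in H^1(X'_{\mathbb R})$. As $X'_{\mathbb R}$ is orientable, every class is such a reduction. So we may assume that $\Phi$ lifts to the Spin-structures.

This lift conjugates $\hat c'$ to $\hat c''$ along the real part, by the choice of orientations, and therefore on all of $T'$. Thus the Spin-structures and the lifts glue together on $\widetilde M$. ∎

Let $\varphi\colon\partial W'\to\partial W''$ be induced by $\Phi$, and put $M=W'\cup_\varphi(-W'')$. By additivity of the signature,
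$$2\sigma(M)=\sigma(\widetilde M)=\sigma(X')-\sigma(X'')=0.$$

### 3.2. Stable diffeomorphism

**3.2.1. Lemma.** *The map $\varphi$ extends to a diffeomorphism $W'_r\to W''_r$ for some $r$.*

*Proof.* Let $\ell$ be the tautological line bundle on $\mathbb{RP}^\infty$ and $u=w_1(\ell)$. We use the same letters for their pull-backs under the map $M\to\mathbb{RP}^\infty$ classifying $\widetilde M$. We check the hypotheses of 2.5.1.

*The odd case.* Take $B=BSO\times\mathbb{RP}^\infty$ and the obvious lift $M\to B$. On each half it is bijective on $\pi_1$. It is also surjective on $\pi_2$, because $\widetilde W'$ and $\widetilde W''$ are simply connected and not Spin. The group
$$\Omega_4(B)=\Omega_4^{SO}\oplus H_4(\mathbb{RP}^\infty)=\mathbb Z$$
is detected by the signature. Hence $[M]=0$.

*The even case.* Take $B=B\mathrm{Spin}\times\mathbb{RP}^\infty$, mapped to $BSO$ by adding $2\ell$ to the universal bundle. The pull-back of $2\ell$ to $\widetilde M$ is the trivial bundle with the involution $-1$, whose lifts to $\operatorname{Spin}(2)$ have square $-1$. By 3.1.1, the Spin-structure on the pull-back of $TM\oplus2\ell$ therefore has a lift of the involution with square $+1$, and it descends to $M$.

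Thus $w_2(M)=u^2$, and the normal bundle of $M$ lifts to $B$. Since $\pi_2(B)=0$, the lift is $2$-connected on each half.

It remains to recall why the signature is injective on $\Omega_4(B)$. Consider the spectral sequence
$$E^2_{p,q}=H_p(\mathbb{RP}^\infty;\Omega_q^{\rm Spin})\Longrightarrow\Omega_{p+q}(B).$$
Its nonzero terms of total degree $4$ are $E^2_{0,4}=\mathbb Z$ and $E^2_{2,2}=E^2_{3,1}=\mathbb Z_2$. The differential $E^2_{3,1}\to E^2_{1,2}$ is dual to $a\mapsto Sq^2a+u^2a$, see [Te]. This operation takes $u$ to $u^3\ne0$, so $E^3_{3,1}=0$.

Hence $\Omega_4^{\rm Spin}$, which the signature maps isomorphically onto $16\mathbb Z$, has index at most $2$ in $\Omega_4(B)$. An Enriques surface has $w_2=u^2$ and signature $-8$. So every element outside $\Omega_4^{\rm Spin}$ has signature $8\bmod16$. The signature is therefore injective, and again $[M]=0$. ∎

### 3.3. Proof of 2.4.2

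Let $t$ generate $\pi_1(W')$. On $\pi_2(W')=H_2(X'\smallsetminus X'_{\mathbb R})$ the equivariant intersection form is
$$\lambda(a,b)=a\cdot b+(a\cdot c'_*b)\,t .$$
The classes of 2.4.1 satisfy $\lambda(x,x)=0$ and $\lambda(x,y)=1$.

Represent $y$ by an immersed sphere in $W'$. Each double point contributes $\pm2$ or $\pm2t$ to $\lambda(y,y)$, and the normal bundle contributes an integer. So the coefficient of $t$ is even. The other coefficient is $y^2$, which is even by assumption. Thus $\lambda(y,y)=2k$ with $k\in\mathbb Z[t]/(t^2-1)$, and the pair $x$, $y-kx$ satisfies the hypotheses of 2.5.2.

Consequently, $W'$ splits off a copy of $S^2\times S^2$. By 3.2.1 and 2.5.3, $\varphi$ extends to a homeomorphism $W'\to W''$. Lift it to an equivariant homeomorphism $\widetilde W'\to\widetilde W''$. On each boundary component the lift coincides with $\Phi$ or with $c''\circ\Phi$, and in either case it extends equivariantly over the corresponding component of $T'$. ∎

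## 4. Two Stabilizations

### 4.1. Blow-ups

**4.1.1. Proposition.** *Let $Y$ be a simply connected real surface with $p_g>0$. Let $X$ be obtained by blowing up at least one point of each component of $Y_{\mathbb R}$ and at least nine pairs of conjugate points. Then $X$ is topologically stable and odd.*

*Proof.* The group $\pi_1(U)$ is normally generated by the meridians of the components of $X_{\mathbb R}$. A blow-up at a real point is an equivariant connected sum with $\overline{\mathbb{CP}}{}^2$, carrying its usual conjugation. A nonreal line in this summand is a sphere meeting the real part transversally at exactly one point. Hence each meridian bounds a disk in $U$, and $\pi_1(U)=1$.

All components of $X_{\mathbb R}$ are nonorientable, so $H_2(X,U)=H^2(X_{\mathbb R})$ is annihilated by $2$. The image of $H_2(U)$ in $H_2(X)$ therefore contains $2H_2(X)$. It also contains the classes of all nonreal exceptional curves; in particular, $U$ is not Spin. It suffices to find $x$ and $y$ in this image.

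Since $p_g>0$, there is a nonzero holomorphic $2$-form $\omega$ on $Y$ with $c^*\omega=\bar\omega$. Its real and imaginary parts have positive squares, and they are respectively invariant and skew-invariant. By rational approximation, there are classes $a,b\in H_2(Y)\subset H_2(X)$ with
$$c_*a=a,\qquad c_*b=-b,\qquad a^2>0,\qquad b^2>0 .$$
By the four squares theorem we can write
$$2a^2-1=p_1^2+\dots+p_4^2,\qquad 2b^2-1=q_1^2+\dots+q_4^2.$$

Let $e_1,\dots,e_9$ be exceptional classes chosen from nine distinct conjugate pairs, and let $\bar e_j=c_*e_j$. These eighteen classes have square $-1$ and are orthogonal to each other and to $H_2(Y)$. Put
$$x=2a+2b+\sum_{j=1}^4\bigl(p_j(e_j+\bar e_j)+q_j(e_j-\bar e_j)\bigr)+e_5+e_6+e_7+e_8,\qquad y=e_9-e_8 .$$
Then
$$(x+c_*x)^2=16a^2-8\sum p_j^2-8=0,\qquad (x-c_*x)^2=16b^2-8\sum q_j^2-8=0 .$$
Hence $x^2=x\cdot c_*x=0$. Finally, $x\cdot y=1$, $c_*x\cdot y=0$, and $y^2=-2$. ∎

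### 4.2. Quadrics without real points

The second stabilization does not change the real part and does not create exceptional curves. We begin with a variant of the argument of Andreotti and Frankel [AF].

**4.2.1. Lemma.** *Let $G\subset\mathbb P^n$ be a real surface and $q$ a positive definite real quadratic form such that $\{q=0\}$ meets $G$ transversally in a curve $C$. Then $\pi_1(C)\to\pi_1(G\smallsetminus G_{\mathbb R})$ is onto.*

*Proof.* Choose real coordinates in which $q=\sum z_j^2$, and consider the function $\rho=|q|^2/\|z\|^4$ on $G$. It takes values in $[0,1]$, with $\rho^{-1}(0)=C$ and $\rho^{-1}(1)=G_{\mathbb R}$. Being real algebraic, it has finitely many critical values. For small $\delta>0$, therefore, $\{\rho\le\delta\}$ is a tubular neighborhood of $C$, and $\{\rho\le1-\delta\}$ is a deformation retract of $G\smallsetminus G_{\mathbb R}$.

The function $-\log\rho$ is strictly plurisubharmonic outside $C$. After a small perturbation, all critical points of $\rho$ between the two levels are thus nondegenerate of index $\ge2$. Handles of such indices add no generators to $\pi_1$. ∎

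Let $Z\subset\mathbb P^n$ be a nonsingular simply connected real threefold. Fix the following real data:

- a nonsingular ample divisor $G=\{g=0\}\subset Z$;
- a positive definite quadratic form $q$ such that $Q=Z\cap\{q=0\}$ is nonsingular and transversal to $G$;
- a section $h$ of $\mathcal O(G+Q)$ whose zero set is transversal to $C=G\cap Q$.

For small real $\varepsilon\ne0$ the surface $X=\{gq=\varepsilon h\}$ is nonsingular. Since $Q$ has no real points, $X_{\mathbb R}$ is isotopic to $G_{\mathbb R}$ in $Z_{\mathbb R}$.

**4.2.2. Proposition.** *The complement $X\smallsetminus X_{\mathbb R}$ is simply connected. If, in addition, $G\smallsetminus G_{\mathbb R}$ is simply connected, $C$ has genus at least $2$, and $X$ is Spin, then $X$ is topologically stable and even.*

*Proof.* The total space of the family $\{gq=\varepsilon h\}$ has nodes at the points of $C\cap\{h=0\}$ in the central fiber. These points exist, and none of them is real. Blowing up the divisor $Q$ resolves the nodes. The central fiber becomes $G\cup\widetilde Q$, where $\widetilde Q$ is $Q$ blown up at these points, and the two components meet transversally along $C$.

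The usual description of a nearby fiber gives a $c$-invariant decomposition $X=A\cup_PD$. Here $A$ and $D$ are the complements of tubular neighborhoods of $C$ in $G$ and $\widetilde Q$, their common boundary is an equivariant circle bundle $P\to C$, and $X_{\mathbb R}$ corresponds to $G_{\mathbb R}\subset A$.

By the Lefschetz theorem, $\widetilde Q$ is simply connected. An exceptional sphere of $\widetilde Q$ meets $C$ transversally at one point, so $D$ is simply connected as well. By van Kampen's theorem and 4.2.1,
$$\pi_1(X\smallsetminus X_{\mathbb R})=\pi_1(A\smallsetminus G_{\mathbb R})/\langle\!\langle\pi_1(P)\rangle\!\rangle=\pi_1(G\smallsetminus G_{\mathbb R})/\langle\!\langle\pi_1(C)\rangle\!\rangle=1 .$$

Now make the additional assumptions. The surface $C/c$ is nonorientable with $\chi\le-1$, so it contains a torus with one hole. As $C$ is the orientation covering of $C/c$, this torus lifts to a subsurface $\Sigma\subset C$ disjoint from $c(\Sigma)$. Choose simple loops $\alpha,\beta\subset\Sigma$ meeting transversally at one point.

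Let $x$ be the class of the torus $P|_\alpha$. This torus can be pushed off $P$, so $x^2=x\cdot c_*x=0$.

The group $H_1(A\smallsetminus G_{\mathbb R})$ is generated by the fiber of $P$. Hence $\beta$ has a lift $\tilde\beta\subset P$ which bounds in $A\smallsetminus G_{\mathbb R}$. This lift also bounds in $D$. The two chains form a cycle $y$ in $X\smallsetminus X_{\mathbb R}$ which crosses $P$ transversally along $\tilde\beta$. With a suitable orientation, $x\cdot y=1$. Since $\beta\cap c(\alpha)=\varnothing$, we have $c_*x\cdot y=0$. Finally, $y^2$ is even because $X$ is Spin. ∎

**4.2.3. Corollary.** *Let $G\subset\mathbb P^3$ be a nonsingular real surface of even degree $d$. Then there is an even topologically stable surface of degree $d+4$ whose real part is isotopic to $G_{\mathbb R}$ in $\mathbb{RP}^3$.*

*Proof.* Apply 4.2.2 twice. At the second step $C$ has genus $(d+1)^2$, and the resulting surface is Spin because its degree is even. ∎

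## 5. Smooth Invariants

### 5.1. Real line bundles

A line bundle $L$ defined over $\mathbb R$ carries an anti-linear involution covering $c$. Its fixed vectors form a real line bundle $L_{\mathbb R}$ over $X_{\mathbb R}$. We include a proof of the following standard fact.

**5.1.1. Lemma.** *Let $f\colon X'\to X''$ be an equivariant homeomorphism of simply connected real surfaces, and let $L'$, $L''$ be line bundles defined over $\mathbb R$ with $f^*c_1(L'')=\pm c_1(L')$. Then $f^*L''_{\mathbb R}\cong L'_{\mathbb R}$.*

*Proof.* The complex line bundle $E=L'\otimes(f^*L'')^{\mp1}$ is trivial. In a trivialization its involution has the form $(p,z)\mapsto(cp,e^{h(p)}\bar z)$, where $h$ is continuous and
$$h(cp)+\overline{h(p)}\in2\pi i\mathbb Z.$$
This expression is constant, and it is real at a real point, so it vanishes. Therefore $s(p)=e^{h(cp)/2}$ is an invariant nowhere vanishing section, and $E_{\mathbb R}$ is trivial. ∎

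**5.1.2. Corollary.** *Let $X$ be a minimal simply connected real surface with $K_X=L^k$, where $k>0$ and $L$ is ample and defined over $\mathbb R$. For fixed $k$, the pair $(X_{\mathbb R},L_{\mathbb R})$ is an invariant of the diffeomorphism type of the real structure.*

*Proof.* As $H^2(X)$ is torsion free, 2.5.4 shows that a diffeomorphism preserves $\pm c_1(L)$. Apply 5.1.1. ∎

### 5.2. Minimal models

**5.2.1. Proposition.** *Let $Y'$, $Y''$ be simply connected real surfaces with $p_g>0$ which are minimal over $\mathbb C$. If they have blow-ups with diffeomorphic real structures, then $Y'_{\mathbb R}$ and $Y''_{\mathbb R}$ are homeomorphic.*

*Proof.* Let $\pi\colon X\to Y$ be a blow-up and $F$ a component of $X_{\mathbb R}$. An exceptional curve $E$ is real exactly when $c_*[E]=-[E]$. In that case $\mathcal O(E)_{\mathbb R}$ is nontrivial on $F$ exactly when $E_{\mathbb R}\subset F$. By 2.5.4 and 5.1.1, the number of real exceptional curves meeting $F$ is a smooth invariant. Hence so is $\chi(\pi(F))$.

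The restriction of $(\pi^*K_Y)_{\mathbb R}$ to $F$ is the pull-back of the orientation bundle of $\pi(F)$. Since $\pi^*$ is injective on $H^1(\pi(F);\mathbb Z_2)$, this restriction is trivial exactly when $\pi(F)$ is orientable. By the same two statements, orientability of $\pi(F)$ is a smooth invariant as well. ∎

## 6. Proof of the Main Theorems

### 6.1. Proof of Theorem 2.2

The conditions are necessary, because $b_2^+=2p_g+1$ and blow-ups change neither $p_g$ nor the number of real components.

The numbers $p_g$ and $b_2$ determine the Euler characteristic and the signature. So the second assertion follows from 4.1.1 and 2.4.2.

For the first assertion, blow up real points until all real components of both surfaces are nonorientable of the same large genus. The real parts are then homeomorphic. Since $\chi(X)\equiv\chi(X_{\mathbb R})\bmod2$, the two values of $b_2$ have the same parity. They can therefore be made equal by blowing up at least nine conjugate pairs on each surface, and the second assertion applies. ∎

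### 6.2. Nonminimal examples

Combining 2.2 and 5.2.1, we obtain the following.

**6.2.1. Corollary.** *Consider a finite family of minimal simply connected real surfaces with $p_g>0$ in one complex deformation class. Assume that their real parts are pairwise not homeomorphic but have the same number of components. Then suitable blow-ups of these surfaces lie in one complex deformation class and form an exotic family.* ∎

For each $g=0,\dots,10$ there is a real $K3$-surface whose real part is connected and orientable of genus $g$, see [DK2]. Blow it up at $21-2g$ real points and $9+g$ conjugate pairs. The total number of points is $39$, and the real part becomes $\#_{21}\mathbb{RP}^2$. By 2.2 and 5.2.1, the eleven real structures form an exotic family. This proves 2.3(3).

### 6.3. Surfaces in $\mathbb P^3$

Fix a hyperboloid $\{s=0\}\subset\mathbb{RP}^3$. For a subset $J\subset\{1,\dots,m\}$, choose disjoint domains $R_1,\dots,R_m$ on it as follows:

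- if $j\in J$, then $R_j$ is a narrow band around a line of a fixed ruling, with $j-1$ small holes;
- if $j\notin J$, then $R_j$ is a small disk with $j$ holes.

We cut out each band by a thin quadric tube, and each disk or hole by a small sphere. This takes at most $m(m+3)/2$ quadrics. Multiply their equations together and by a power of a definite quadratic form $q$. After a choice of sign, we get a form $f$ of degree $d-4$ such that $f\ge0$ on the hyperboloid exactly on $\bigcup R_j$.

For small $\varepsilon>0$ the real part of the surface
$$s^2q^{(d-8)/2}=\varepsilon f$$
is nonsingular and is the double of $\bigcup R_j$. A small real perturbation makes the complex surface nonsingular too. Applying 4.2.3, we obtain an even topologically stable surface $X_J$ of degree $d$. Its real part has one orientable component of each genus $j=1,\dots,m$, and $\mathcal O(1)_{\mathbb R}$ is nontrivial on this component exactly when $j\in J$.

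By 2.4.2, the real structures of all the $X_J$ are homeomorphic. Since the canonical bundle is $\mathcal O(d-4)$, Corollary 5.1.2 shows that the diffeomorphism type determines $J$. This proves 2.3(2).

### 6.4. Many structures on one surface

Take $N$ disjoint lines in $\mathbb{RP}^3$. Choose real quartic forms $f_1,\dots,f_N$ in $x=(x_0,\dots,x_3)$ such that the sets $\Theta_j=\{f_j\le0\}$ are disjoint tubular neighborhoods of these lines. For example, multiply the equations of thin quadric tubes by a definite form. After a perturbation, the complex surfaces $\{f_j=0\}$ are nonsingular and have normal crossings.

Let
$$Z=\{w_j^2=f_j(x),\ j=1,\dots,N\}.$$
This is a nonsingular threefold, embedded in $\mathbb P^{N+9}$ by the $w_j$ and the quadratic monomials $x^\alpha$. It is obtained from $\mathbb P^3$ by successive double coverings with nonsingular ample branch divisors. The Lefschetz theorem, applied at each step to the branch divisor and to its isomorphic preimage, shows that $\pi_1(Z)=1$.

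Define commuting real structures $c_1,\dots,c_N$ on $Z$ by
$$c_k\colon\quad x\mapsto\bar x,\qquad w_j\mapsto\epsilon_{kj}\bar w_j,$$
where $\epsilon_{kk}=-1$ and $\epsilon_{kj}=1$ for $j\ne k$. The fixed set of $c_k$ is the preimage of $\Theta_k$. Over the interior of $\Theta_k$ it is a $2^N$-sheeted covering. This covering is trivial, because the sheets are separated by the functions $w_j/\sum x_l^2$.

Let $q(x)$ be a real quartic close to $\sum(x^\alpha)^2$. On $Z$ we have
$$q=\Bigl(q-\eta\sum_j\epsilon_{kj}f_j\Bigr)+\eta\sum_j\epsilon_{kj}w_j^2 .$$
For small $\eta>0$ the right hand side is a positive definite quadratic form in the coordinates of $\mathbb P^{N+9}$ that are real for $c_k$. Thus the same $q$ can be used in 4.2.2 for all $N$ real structures.

Next choose a real surface in $\mathbb P^3$ of even degree $d$ whose real part consists of $N^2$ disjoint tori, $N$ of them inside each $\Theta_k$. We require that exactly $k$ of the tori in $\Theta_k$ bound thinner tubes around the $k$-th line, and that the others lie in small balls. Such a surface is obtained by perturbing a union of quadrics and quartic tori. For a generic perturbation its preimage $G\subset Z$ is nonsingular.

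Apply 4.2.2 to $G$ twice, taking for $q$ and $h$ generic real forms in $x$ alone, with $q$ as above. The transversality conditions hold by Bertini's theorem. The result is a simply connected surface $X\subset Z$, invariant under every $c_k$ and cut out by a form of degree $d+8$ in $x$.

Let $L$ be the pull-back of $\mathcal O_{\mathbb P^3}(1)$ to $X$. Then
$$K_X=L^{d+2N+4},\qquad 3\sigma(X)=\bigl(4-12N-(d+8)^2\bigr)c_1(L)^2<0 .$$
So $K_X$ is ample and $X$ is Spin. The curve $C$ of the second step also has ample canonical class, hence genus at least $2$. By 4.2.2, each $(X,c_k)$ is topologically stable and even.

The real part of $(X,c_k)$ consists of $2^NN$ tori. By 2.4.2, the real structures $c_1,\dots,c_N$ are homeomorphic. The bundle $L_{\mathbb R}$ is nontrivial on exactly $2^Nk$ of these tori, so by 5.1.2 no two of the structures are diffeomorphic. This proves 2.3(1). ∎

## References

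[AF] A. Andreotti, T. Frankel, *The Lefschetz theorem on hyperplane sections*, Ann. of Math. 69 (1959), 713–717.

[Ba] D. Baraglia, *Exotic embedded surfaces and involutions from Real Seiberg–Witten theory*, arXiv:2504.00281.

[Br] R. Brussee, *The canonical class and the $C^\infty$ properties of Kähler surfaces*, New York J. Math. 2 (1996), 103–146.

[COP] A. Conway, P. Orson, M. Powell, *Unknotting nonorientable surfaces*, arXiv:2306.12305.

[DK1] A. Degtyarev, V. Kharlamov, *Real rational surfaces are quasi-simple*, J. Reine Angew. Math. 551 (2002), 87–99.

[DK2] A. Degtyarev, V. Kharlamov, *Topological properties of real algebraic varieties: du côté de chez Rokhlin*, Russian Math. Surveys 55 (2000), 735–814.

[FKV] S. Finashin, M. Kreck, O. Viro, *Non-diffeomorphic but homeomorphic knottings of surfaces in the 4-sphere*, Lecture Notes in Math. 1346, Springer, 1988, 157–198.

[FM] R. Friedman, J. Morgan, *Algebraic surfaces and Seiberg–Witten invariants*, J. Algebraic Geom. 6 (1997), 445–479.

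[HK] I. Hambleton, M. Kreck, *Cancellation of hyperbolic forms and topological four-manifolds*, J. Reine Angew. Math. 443 (1993), 21–47.

[JT] W. Jo, S. Tagliente, *Exotic involutions on irreducible 4-manifolds from Real Seiberg–Witten theory*, arXiv:2610.40802.

[KK] V. Kharlamov, Vik. Kulikov, *Surfaces with DIF≠DEF real structures*, Izv. Math. 70 (2006), 769–807.

[Kr] M. Kreck, *Surgery and duality*, Ann. of Math. 149 (1999), 707–754.

[PRT] M. Powell, A. Ray, P. Teichner, *The 4-dimensional disc embedding theorem and dual spheres*, arXiv:2006.05209.

[Su] N. Sunukjian, *Surfaces in 4-manifolds: concordance, isotopy, and surgery*, arXiv:1305.6542.

[Te] P. Teichner, *On the signature of four-manifolds with universal covering spin*, Math. Ann. 295 (1993), 745–759.
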